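\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Proposition]{Example}
\newtheorem{Remark}[Proposition]{Remark}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\code}{code}

\title{The prime factorization of Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the factorization of every Schubert polynomial into irreducible polynomials over $\mathbb C$. After the dominant part is removed from the diagram of a permutation, each connected component contributes at most one irreducible factor in three or more variables. All other factors are variables or binomials $x_a-\zeta x_b$ with $\zeta$ a root of unity, and we list them explicitly. This extends the irreducibility theorem of Dvornicich--Zannier and Rajan from Schur polynomials to arbitrary Schubert polynomials.
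\end{abstract}

\tableofcontents

\section{Introduction}
In this article we determine how the Schubert polynomials $\Sch_w$ of Lascoux and Sch\"utzenberger \cite{LS} factor in $\mathbb C[x_1,x_2,\ldots]$. Some factorizations are classical. A direct sum of permutations gives a product of Schubert polynomials, and the dominant part of the diagram of $w$ gives a monomial factor \cite{Mac}. Others are of an arithmetic nature, such as
\[
\Sch_{13524}=(x_1+x_2)(x_1+x_3)(x_2+x_3).
\]

When $w$ has one descent, $\Sch_w$ is a Schur polynomial. In this case the problem was solved by Dvornicich and Zannier \cite{DZ} and by Rajan \cite{Raj}: after removing a monomial and an explicit product of binomials, what is left is irreducible or constant. In infinitely many variables, the skew Schur function of a connected shape is irreducible \cite{RSW,BRW}. We are not aware of an earlier result for general permutations. The quotient of two alternants, on which the Schur case rests, is not available for them.

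We show that the answer can be read off from the diagram of $w$. The cells outside the dominant part fall into components, where two cells are adjacent if they share a row or a column. Each component $C$ gives a factor $\chi_C$ of $\Sch_w$. Our main result, Theorem~\ref{th:wide}, says that $\chi_C$ has at most one irreducible factor that is not a binomial, and says when it has none. The binomials are listed in Theorem~\ref{th:binomial}. They also occur in components that are not of Schur type. One consequence is that if $w$ fixes $1$ and $2$, then the classical factorization along the direct summands of $w$ is already the prime factorization.

The theorems are stated in \S\ref{sec:components}. The proofs are by induction on the number of variables. In \S\ref{sec:basic} we describe several extreme coefficients of $\Sch_w$ which are again Schubert polynomials. A factorization of $\Sch_w$ induces a factorization of each of them. We use this in \S\ref{sec:binomial} to find the binomials. In \S\ref{sec:wide} we show first that every other factor of $\chi_C$ involves the last variable of $\chi_C$, and then that there cannot be two such factors.

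The Schur case is an input to our proof, and induction through extreme coefficients is also used in \cite{Raj}. We describe $\Sch_w$ by the modules of Kra\'skiewicz and Pragacz \cite{KP}, in the form used in \cite{FMS}. The last step of \S\ref{sec:wide} compares weight multiplicities near an extreme weight, in the spirit of Seitz's treatment of tensor indecomposability \cite{Sei}. The appendix on three variables uses the monodromy approach of Fried \cite{Fri}.

\subsection*{Further directions}
The polynomials $\chi(\DD)$ of \S\ref{sec:components} are defined for arbitrary diagrams. They include the skew Schur polynomials in finitely many variables, to which our induction does not apply. We also say nothing about factorization in positive characteristic.

\section{Notations}
\begin{itemize}
\item $[a,b]$ is the set $\{a,\ldots,b\}$.
\item A \emph{word} is a sequence $w=(w_1,\ldots,w_n)$ of distinct positive integers. We identify it with the permutation obtained by appending the missing values in increasing order. Then $\Sch_w\in\mathbb Z[x_1,\ldots,x_n]$, and all Schubert polynomials arise in this way. The word $w+\mu e_k$ has $w_k$ replaced by $w_k+\mu$.
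\item $R_i=[1,w_i-1]\setminus\{w_1,\ldots,w_{i-1}\}$ is the $i$-th \emph{row} of the diagram of $w$, and $D_t=\{i: t\in R_i\}$ is its $t$-th \emph{column}. The pairs $(i,t)$ with $t\in R_i$ are its \emph{cells}.
\item A \emph{run} is a maximal interval of rows on which $w$ increases. A row is a \emph{record} (a \emph{left minimum}) if its entry is larger (smaller) than all earlier entries.
\item If $w_i<w_{i+1}$, then $R_i\subseteq R_{i+1}$ and $\Sch_w$ is symmetric in $x_i,x_{i+1}$. If $w_i>w_{i+1}$, then $\partial_i\Sch_w=\Sch_{ws_i}$, where $\partial_i$ is the divided difference.
\item $\deg_iF$ is the degree of $F$ in $x_i$. The coefficients of the highest and lowest powers of $x_i$ are $\tp_iF$ and $\bt_iF$. The exponent vector of the leading monomial of $F$, for the lexicographic order with $x_n>\dots>x_1$, is $\code(F)$.
\item $F\doteq G$ means equality up to a nonzero scalar and a Laurent monomial.
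\item Factorizations are over $\mathbb C$, and factors are counted with multiplicity. A \emph{binomial} is a polynomial $x_a-\zeta x_b$ with $a\ne b$ and $\zeta\neq0$. An irreducible polynomial is \emph{wide} if it involves at least three variables. Every irreducible homogeneous polynomial is, up to a scalar, a variable, a binomial or wide.
\end{itemize}

\section{The components of a diagram}\label{sec:components}
\subsection{Schubert polynomials as characters}
Let $Y=(y_{ab})$ be a generic upper triangular $n\times n$ matrix, and give $y_{ab}$ the weight $x_a$. For a finite family $\DD$ of subsets of $[1,n]$, let $M(\DD)$ be the span of the products
\[
\prod_{D\in\DD}\det Y_{A_D,D},
\]
where $A_D$ is any set of rows with $|A_D|=|D|$. The minor is nonzero exactly when $A_D\le D$ elementwise. Let $\chi(\DD)$ be the character of $M(\DD)$. The theorem of Kra\'skiewicz and Pragacz \cite{KP} (see \cite{FMS} for this formulation) states that
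\[
\Sch_w=\chi\big((D_t)_t\big).
\]
The largest and the smallest degree of $\chi(\DD)$ in any set of variables are sums of contributions of the individual members of $\DD$.

\begin{Definition}
Let $m(t)$ be the first position at which the permutation $w$ has an entry $\le t$. A cell $(i,t)$ is \emph{frozen} if $i<m(t)$, and \emph{mobile} otherwise. If column $t$ has a mobile cell, put $I_t=[m(t),\max D_t]$ and call the rows in $I_t\setminus D_t$ its \emph{targets}. A row is \emph{a target} if it is a target of some column.

A \emph{component} of $w$ is a class of mobile cells for the equivalence relation generated by sharing a row or a column. For a component $C$, let $V(C)$ be the union of the intervals $I_t$ over the columns of $C$. It is an interval, and its last row is a row of $C$.
\end{Definition}

All rows $i<m(t)$ belong to $D_t$. So a nonzero minor on $D_t$ is $\prod_{i<m(t)}y_{ii}$ times a minor with rows in $I_t$ and with columns indexed by the mobile cells. Let $\chi_C$ be the character of the span of the products of these smaller minors over the columns of $C$. Different components use different columns of $Y$. Hence
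\begin{equation}\label{eq:product}
\Sch_w=x^{\delta}\prod_C\chi_C,
\end{equation}
where $\delta_i$ is the number of frozen cells in row $i$.

\begin{Proposition}\label{prop:chi}
Let $C$ be a component of $w$.
\begin{enumerate}
\item $\code_i(\chi_C)$ is the number of cells of $C$ in row $i$. In particular the polynomials of different components are coprime.
\item $\deg_i\chi_C$ is the number of columns $t$ of $C$ with $i\in I_t$, and no variable divides $\chi_C$.
\item $\chi_C$ is not homogeneous in the variables of any proper nonempty subset of $V(C)$.
\item $\chi_C$ is symmetric in the variables of each run.
\end{enumerate}
\end{Proposition}
\begin{proof}
The leading monomial comes from the choice $A_D=D$. This gives (1). In column $t$ we may replace any mobile cell by $m(t)$, or the last cell by any target. This gives (2). It also shows that a set of variables in which $\chi_C$ is homogeneous either contains $I_t$ or is disjoint from it, whence (3).

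For (4) use induction on $n$. A component that misses row $n$ is a component of $(w_1,\ldots,w_{n-1})$. If $w_{n-1}<w_n$ it also misses row $n-1$, so its polynomial is free of $x_{n-1}$ and $x_n$. The remaining component is handled by \eqref{eq:product} and (2).
\end{proof}

\subsection{The statement}
\begin{Definition}\label{def:d}
Suppose $w_a<w_{a+1}$ and put $v=\min(w_1,\ldots,w_a)$. Let $S$ be the smallest set of rows such that
\begin{itemize}
\item $S$ contains $a+1$ and all $i\le a$ with $w_i\le w_a$;
\item $S$ contains a row $i>a+1$ whenever $R_i\cap R_s$ has an element greater than $v$ for some $s\in S$ with $s<i$.
\end{itemize}
Write $S=\{s_0<\dots<s_r\}$. We call $a$ \emph{admissible} if $R_{a+1}\neq R_a$ and, with $\tau=1+\max R_{s_r}$,
\begin{equation}\label{eq:admissible}
w_{s_0}<\dots<w_{s_{r-1}}<\tau,
\end{equation}
and no $i<a$ has $w_a<w_i<\tau$. In this case $d_a$ is the greatest common divisor of the differences of the numbers in \eqref{eq:admissible}. Otherwise $d_a=1$.
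\end{Definition}

\begin{Theorem}\label{th:binomial}
For $a<b$, the binomial $x_a-\zeta x_b$ divides $\Sch_w$ if and only if $a$ and $b$ lie in one run, $\zeta^{d_a}=1$ and $\zeta\ne1$. It then occurs with multiplicity one.
\end{Theorem}

Call $C$ \emph{flat} if $w$ increases on $V(C)$ and the numbers $|R_{i+1}\setminus R_i|$, for $i,i+1\in V(C)$, are all equal.

\begin{Theorem}\label{th:wide}
If $C$ is flat, then $\chi_C$ has no wide factor. Otherwise it has exactly one, which we denote by $P_C$.
\end{Theorem}

\begin{Corollary}\label{cor:main}
With the $P_C$ normalized to have leading coefficient $1$,
\[
\Sch_w=x^\delta\prod_{\substack{a<b\\ \text{in one run}}}\frac{x_a^{d_a}-x_b^{d_a}}{x_a-x_b}\prod_{C\text{ not flat}}P_C ,
\]
and the $P_C$ are distinct and irreducible over $\mathbb C$.
\end{Corollary}

\begin{Example}
The word $(1,5,3,6)$ has one component, $d_1=1$ and $d_3=2$. Its prime factorization is
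\[
\Sch_{153624}=(x_3+x_4)\cdot\partial_1\big(x_1^4(x_2+x_3)(x_2+x_4)\big).
\]
\end{Example}

\begin{Corollary}
Suppose $w$ fixes $1$ and $2$. Then the irreducible factors of $\Sch_w$ correspond bijectively to the indecomposable direct summands of $w$ of size at least two.
\end{Corollary}
\begin{proof}
There are no frozen cells and no flat components, and all $d_a$ equal $1$. The cells are the inversions of $w$, and different summands share no row or column. The inversion graph of an indecomposable summand is connected. If $(i,j)$ and $(j,k)$ are inversions, then the cell of $(i,k)$ shares a row with the first and a column with the second. So the cells of a summand form one component.
\end{proof}

\section{Basic properties}\label{sec:basic}
\subsection{Removing a variable}
Write $a\prec b$ if $a<b$ and $R_b\not\subseteq R_a$. Thus $a$ is a target if and only if $a\prec b$ for some $b$.

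\begin{Lemma}\label{lem:zero}
The characters $\Sch_w$ and $\chi_C$ do not change if we set $y_{ab}=0$ for all $a<b$ with $a\not\prec b$.
\end{Lemma}
\begin{proof}
For such a pair, adding a multiple of column $a$ of $Y$ to column $b$ changes none of our minors. In a generic matrix these operations clear all the entries in question, working upwards in each column. So the substitution is injective on the spaces of products of minors.
\end{proof}

We use three operations on words. The remaining rows and columns always keep their names.
\begin{itemize}
\item $Lw=(w_1,\ldots,w_{n-1})$. Its diagram is that of $w$ without row $n$.
\item \emph{Deleting} row $a$ means removing $w_a$ and lowering all larger entries by one. This removes row $a$ and column $w_a$ from the diagram. We allow it when $a$ is a left minimum, or when $a$ is a record and not a target. We write $Bw$ for the result of deleting the first row.
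\item $Tw$ is the word on the rows $2,\ldots,n$ in which each record receives the entry of the previous record, the other entries being unchanged. Its diagram is that of $w$ without the first cell of each nonempty column.
\end{itemize}

\begin{Proposition}\label{prop:faces}
Let $(u,\varphi)$ be one of the following:
\begin{enumerate}
\item $(Lw,\tp_n)$;
\item $w$ with a record $a$ that is not a target deleted, and $\tp_a$;
\item $w$ with a left minimum $a$ deleted, and $\bt_a$;
\item $(Tw,\tp_1)$.
\end{enumerate}
Then $\varphi(\Sch_w)\doteq\Sch_u$. Moreover $\varphi(\chi_C)\doteq\prod\chi_K$, over the components $K\subseteq C$ of $u$. The last relation is an equality in cases (1), (2) and (4). In case (3), $\varphi(\chi_C)$ is obtained by setting $x_a=0$, and the extra monomial records the cells which become frozen.
\end{Proposition}
\begin{proof}
In (1) and (2) the row is not a target, so by Lemma~\ref{lem:zero} the corresponding row of $Y$ has only its diagonal entry. The claim follows by expanding the minors along it. A left minimum has no mobile cells, so in (3) we keep exactly the minors that avoid row $a$.

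For (4) we use the formula of \cite{BJS}. It says that the coefficient of $x_1^k$ in $\Sch_w$ is $\sum\Sch_u(x_2,x_3,\ldots)$, over the length-additive factorizations
\[
w=s_{t_1}\cdots s_{t_k}(1\times u),\qquad t_1>\dots>t_k.
\]
In such a factorization each value $t_i$ is preceded in $w$ by a larger value, so $D_{t_i}\neq\emptyset$. Taking all nonempty columns gives such a factorization, with $u=Tw$. Thus $\tp_1\Sch_w=\Sch_{Tw}$.

For one component, consider the part of its space of highest degree in $x_1$, and take the coefficient of $\prod y_{1,\min D_t}$, the product being over its columns with $m(t)=1$. This maps onto the space with character $\prod\chi_K$. So $\tp_1\chi_C\ge\prod\chi_K$ coefficientwise, and by \eqref{eq:product} equality holds for every $C$.
\end{proof}

In particular, a binomial or wide factor of $\Sch_w$ that is free of the removed variable divides $\Sch_u$. Using $B$ and $L$ we can \emph{restrict} $w$ to any interval of rows. Restricting to $V(C)$ does not change $\chi_C$.

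\begin{Remark}\label{rem:postpone}
Let $t\in R_n$. Insert the missing values smaller than $t$, in increasing order, just before the last entry of $w$. The new rows are empty, and the last row loses its cells in the columns before $t$. The new Schubert polynomial is obtained from $\Sch_w$ by applying $\partial_n,\partial_{n+1},\ldots$, so it retains every factor free of $x_n$. We call this \emph{postponing the last row to $t$}, and again write $n$ for the length. Afterwards $t$ is the smallest missing value.
\end{Remark}

\subsection{Three properties of the characters}
Let $\kappa_j(F)$ be the difference between the largest and the smallest degree of $F$ in the variables $x_j,\ldots,x_n$. It is additive on products.

\begin{Lemma}\label{lem:cut}
An irreducible factor $g$ of $\Sch_w$ with $\kappa_j(g)=0$ involves only $x_1,\ldots,x_{j-1}$ or only $x_j,\ldots,x_n$.
\end{Lemma}
\begin{proof}
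It divides the part of $\Sch_w$ of highest degree in $x_j,\ldots,x_n$. The minors contributing to this part are block triangular. So this part is the product of a polynomial in $x_1,\ldots,x_{j-1}$ and a polynomial in $x_j,\ldots,x_n$.
\end{proof}

The leading monomial of $\Sch_w$ has the largest degree in $x_i,\ldots,x_n$ for every $i$, and hence the same holds for each factor $F$. So $F$ divided by its leading term is a polynomial in the $z_i=x_i/x_{i+1}$ with constant term $1$. For $a<b$, let $\ell_{ab}(F)$ be the coefficient of $x_a/x_b$ in its logarithm.

\begin{Lemma}\label{lem:log}
$\ell_{ab}(\Sch_w)$ is $1$ if $a\prec b$, and $0$ otherwise.
\end{Lemma}
\begin{proof}
It suffices to show that the normalized polynomial is congruent to $\prod_{a\prec b}(1+x_a/x_b)$ modulo all $z_i^2$. Apply Lemma~\ref{lem:zero} and set $y_{aa}=1$, which is injective on each weight space. Now $y_{ab}$ has relative weight $x_a/x_b$. The monomials whose weight is squarefree in the $z_i$ correspond to sets of arcs $a\prec b$ which meet at most in endpoints. We must show that each of them lies in the space.

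For each arc choose a column containing $b$ and not $a$. Two arcs with the same column have no common endpoint. In each column replace the $b$'s by the $a$'s. The resulting product of minors is, up to sign, the given monomial plus monomials in which some arcs are subdivided. The claim follows by triangularity.
\end{proof}

\begin{Lemma}\label{lem:dual}
Let $\DD^*$ consist of the sets $\{n+1-i: i\notin D\}$ for $D\in\DD$. Then $\chi(\DD^*)(x_1,\ldots,x_n)\doteq\chi(\DD)(x_n^{-1},\ldots,x_1^{-1})$.
\end{Lemma}
\begin{proof}
By Jacobi's identity, the minors of $Y$ are $\pm\det Y$ times the complementary minors of the inverse transpose of $Y$. After reversing the indices, that matrix is again generic upper triangular, and its rows have the inverse weights.
\end{proof}

A factor of $\Sch_w$ does not vanish at $(1,\ldots,1)$. So if a permutation of the variables fixes it up to a scalar, then it fixes it.

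\subsection{The base cases}
If $w$ is increasing, then $\Sch_w=\det(x_i^{w_j-1})/\det(x_i^{j-1})$ is a Schur polynomial. Call $g_i=w_{i+1}-w_i$ the \emph{gaps} of $w$, and let $d$ be their greatest common divisor. Then
\begin{equation}\label{eq:schur}
\Sch_w\doteq P\cdot\prod_{a<b}\frac{x_a^d-x_b^d}{x_a-x_b},\qquad
P=\frac{\det(x_i^{w_j-w_1})}{\det(x_i^{d(j-1)})}.
\end{equation}

\begin{Proposition}[{\cite{DZ}, \cite[Theorem 2]{Raj}}]\label{prop:schur}
If the gaps are all equal, then $P=1$. Otherwise $P$ is irreducible in $\mathbb C[x_1,\ldots,x_n]$.
\end{Proposition}

In the second case $n\ge3$ and $P$ is symmetric, so it is wide. Restricting to the rows $i,i+1$ turns $P$, up to a monomial, into
\begin{equation}\label{eq:edge}
(x_i^{g_i}-x_{i+1}^{g_i})/(x_i^d-x_{i+1}^d).
\end{equation}
Hence a nonconstant $P$ determines $d$ and all the gaps.

The next two statements are proved in the appendices.

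\begin{Proposition}\label{prop:three}
If $w=(w_1,w_2,w_3)$ with $w_2<w_1<w_3-1$, then $\Sch_w$ is a monomial times a wide polynomial.
\end{Proposition}

\begin{Lemma}\label{lem:pieri}
Let $t<w_n$ be the smallest value missing from $w$, and put $E=\{i<n: w_i>t\}$.
\begin{enumerate}
\item If $R_n=\{t\}$ and no two of the entries $w_i$, $i\in E$, are consecutive integers, then
\[\Sch_w=(x_1+\dots+x_n)\Sch_{Lw}-\sum_{i\in E}\Sch_{Lw+e_i}.\]
\item If $E=\{k\}$, $w_k=t+1$ and $w_n=w_k+\mu$, then
\[\Sch_w=h_\mu(x_1,\ldots,x_n)\Sch_{Lw}-\Sch_{Lw+\mu e_k},\]
where $h_\mu$ is the complete symmetric polynomial.
\end{enumerate}
\end{Lemma}

\section{The binomial factors}\label{sec:binomial}
\subsection{Two necessary conditions}
\begin{Lemma}\label{lem:run}
If $x_a-\zeta x_b$ divides $\Sch_w$ and $a<b$, then $w_a<\dots<w_b$.
\end{Lemma}
\begin{proof}
Restrict to $[a,b]$, so that $a=1$ and $b=n$, and use induction on $n$. If $n>2$ and $w_1<w_2$, then by symmetry $x_2-\zeta x_n$ is a factor, and we are done. The case $w_{n-1}<w_n$ is the same. So let $w_1>w_2$ and $w_{n-1}>w_n$. If $n\le3$, then $w$ is decreasing and $\Sch_w$ is a monomial. If $n\ge4$, delete the left minimum $2$. Induction then gives $w_{n-1}<w_n$, a contradiction.
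\end{proof}

Let $w$ increase on $[p,q]$, with $p<q$. We say that $[p,q]$ \emph{carries a binomial} if some $x_a-\zeta x_b$ with $a,b\in[p,q]$ divides $\Sch_w$. By symmetry this then holds, with the same $\zeta$, for all pairs $a\ne b$ in $[p,q]$. Restricting to the rows $a,a+1$ gives $h_g(x_a,x_{a+1})$ with $g=|R_{a+1}\setminus R_a|$. So $g\ge1$, the number $\zeta\neq 1$ is a root of unity, and the binomial has multiplicity one.

\begin{Lemma}\label{lem:before}
If $[p,q]$ carries a binomial, then no row $e<p$ has $w_p<w_e<\max R_q$.
\end{Lemma}
\begin{proof}
Put $t=\max R_q$, so that $t>w_{q-1}$. Suppose there is such an $e$, take the last one, and restrict to $[e,q]$. The rows between $e$ and $p$ have entries below $w_p$ or above $t$. Those of the first kind can be deleted in turn as left minima. While a row of the second kind remains, apply $T$. This passes the entry $w_e$ to the next row and leaves the rows $p,\ldots,q$ of the diagram unchanged. So we may assume that $w=(w_e,w_p,\ldots,w_q)$.

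Let $w_i<w_e<w_{i+1}$, and delete the rows $p,\ldots,i-1$. If $w_{i+1}>w_e+1$, we pass to $(w_e,w_i,w_{i+1})$ and contradict Proposition~\ref{prop:three}. Otherwise $i+1<q$. Deleting row $i$, we pass to the increasing word $(w_e,w_{i+1},w_{i+2})$. It has a gap equal to $1$, so it has no binomial factor, again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:binomial}}
By the above we may take $b=a+1$, with $w_a<w_{a+1}$ and $R_{a+1}\neq R_a$. We use the notation of Definition~\ref{def:d}. Call a row outside $S$ \emph{large} if it precedes $a$, and \emph{small} if it lies between $a+1$ and $\max S$.

Let $i$ be small. The next row $s$ of $S$ shares a column $t>v$ with a row $s'<i$ of $S$. Since $i\notin S$, we have $w_i<t<w_s$, and so $R_i\subseteq R_{s'}$. Therefore
\begin{equation}\label{eq:small}
\text{a small row has no cell in a column greater than $v$.}
\end{equation}

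\paragraph{Sufficiency.}
Let $a$ be admissible. Form $w'$ by listing the entries of the large rows, then those of $S$, and then the others. This only moves entries to the left past smaller ones, and it does not touch the positions $a,a+1$. Thus $\Sch_w$ is obtained from $\Sch_{w'}$ by divided differences not involving $x_a,x_{a+1}$.

The large entries are at least $\tau$. By \eqref{eq:small} and the definition of $S$, no row of $w'$ after the block of $S$ has a cell in a column between $v$ and $\tau$. So the mobile cells of this block form a component of $w'$. Its polynomial is that of the increasing word \eqref{eq:admissible}, and \eqref{eq:schur} gives the required binomials.

\paragraph{Necessity.}
Let $x_a-\zeta x_{a+1}$ divide $\Sch_w$, where $\zeta$ has order $d\ge2$. We show by induction on $|S|$ that $a$ is admissible and $d\mid d_a$. We may assume $n=\max S$. If $n>a+1$, let $k$ be the previous element of $S$. The claim then holds for $(w_1,\ldots,w_k)$, so all large entries exceed $\max R_k$.

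Suppose that the greatest large entry $w_e$ exceeds $\max R_n$. Then $e$ is a record and not a target, and we can delete it. This changes neither $S$ nor $\tau$. Since $w_e\ge\tau$, the claim for the new word implies the claim for $w$. So we assume that all large entries are below $\max R_n$.

If $n=a+1$, then all entries but the last are below $\max R_n$. Lemma~\ref{lem:before}, applied to the last run, shows that $w$ is increasing, and Proposition~\ref{prop:schur} applies. Now let $n>a+1$.

\emph{Suppose there are no large rows.} Then $w_1<\dots<w_{a+1}$, and we may replace $a$ by $1$ without changing $S$. The entries of $S\setminus\{n\}$ increase and are congruent modulo $d$. Let $t=\max(R_k\cap R_n)$, so that $t>v$, and postpone the last row to $t$. By \eqref{eq:small}, all rows with entries above $t$ belong to $S$. Note that the binomial divides $\Sch_{Lw}$.

If $w_n>w_k$, then $t=w_k-1$. By Lemma~\ref{lem:pieri}(2) the binomial divides $\Sch_{Lw+\mu e_k}$, where $\mu=w_n-w_k$. Induction gives $d\mid\mu$. Hence $\tau=w_n$, and the claim follows.

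If $w_n<w_k$, then $R_n=\{t\}$. Let $k'$ be the first row with entry above $t$. Then $w_n\le w_{k'}+1$, so the rows of $S$ strictly between $k'$ and $n$ have entries above $w_n$. Starting from the last, they can be deleted as records which are not targets. By Lemma~\ref{lem:pieri}(1) the binomial then divides $\Sch_{Lw+e_{k'}}$. Induction gives $d\mid1$, so this case does not occur.

\emph{Suppose there are large rows.} Then $\max R_n>\max R_k$. Delete the rows of $S$ before $a$, which are left minima in turn, and then all large rows but the last. Any two consecutive rows $s'<s$ of $S$ with $s'>a$ share the column $\max R_{s'}>w_a$. So these rows remain in $S$.

The first row is now a target only of columns equal to $\{n\}$, and there is at least one of them. It is frozen in all other nonempty columns. By the definition of $\chi(\DD)$, the two lowest coefficients of $\Sch_w$ in the first variable are therefore $\Sch_{Bw}$ and $\Sch_{Bw-e_n}$. Both are divisible by the binomial. Neither word has large rows, and in both the last row belongs to $S$. By the previous case their last entries are congruent modulo $d$. This is a contradiction. \qed

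\begin{Corollary}\label{cor:after}
Suppose that $[p,q]$ carries a binomial, and that a row $i>q$ has a cell in a column between $w_p$ and $w_q$. Then $\max R_i>w_q$.
\end{Corollary}
\begin{proof}
Restrict to $[1,i]$ and take $a=p$. Then $q,i\in S$, so $\tau\ge w_q+2$.
\end{proof}

\section{The wide factors}\label{sec:wide}
\begin{Lemma}\label{lem:support}
If $\chi_C$ has no wide factor, then $w$ increases on $V(C)$. If it has exactly one, then this factor is symmetric in each run and involves all the variables of $V(C)$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:run}, the binomial factors are homogeneous in the variables of each run. Now apply Proposition~\ref{prop:chi}(3) and (4).
\end{proof}

By this lemma and Proposition~\ref{prop:schur}, Theorem~\ref{th:wide} reduces to the following statement, for all $r$.
\begin{quote}
$(\mathrm A_r)$ \ If $C$ is a component of any word and $|V(C)|\le r$, then $\chi_C$ has at most one wide factor.
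\end{quote}
This is trivial for $r\le2$.

\subsection{Wide factors involve the last variable}
\begin{Proposition}\label{prop:last}
Assume $(\mathrm A_r)$. Let $H$ be a component of $Lw$ with $|V(H)|\le r$, one of whose columns belongs to $R_n$. Then a wide factor $P$ of $\chi_H$ does not divide $\Sch_w$.
\end{Proposition}
\begin{proof}
Take a counterexample with $|V(H)|$ minimal. We may assume that $V(H)$ begins at row $1$. Let $t$ be the largest column of $H$ in $R_n$, and postpone the last row to $t$. Put $m=m(t)$. Let $E$ be the set of rows in which $H$ has a cell in column $t$, and let $k=\max E$. The rows of $[m,n-1]\setminus E$ have entries below $t$. By the maximality of $t$,
\begin{equation}\label{eq:single}
\max R_k>t\quad\Longrightarrow\quad w_n<w_k\ \text{ and }\ R_n=\{t\}.
\end{equation}

We will use the following observation. Let $u$ be obtained from $w$ by applying $B$ or $T$ at least once, in such a way that column $t$ still lies in a component $K$ of $Lu$. Let $\bar P$ be the corresponding coefficient of $P$. It divides $\Sch_u$ up to a monomial. Since $\chi_H/P$ is a product of binomials, each irreducible factor of $\chi_K$ either divides $\bar P$ or is a binomial dividing $\chi_H$. By minimality, $\chi_K$ therefore has no wide factor. So $u$ increases on $V(K)$, and $V(K)$ ends at $k$.

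\emph{Case 1: $m>1$.} Let $u$ be the restriction of $w$ to $[m,n]$. Then $V(K)=[m,k]$. Follow a path in $H$ from column $t$ until the first column $t'$ with $m(t')<m$. The earlier columns of the path belong to $K$. So $t'$ meets a row of $K$, and hence $t'\in R_k$. For $e=m(t')$ we have
\[
w_m<t<w_e<t'.
\]
By Lemma~\ref{lem:before}, $[m,k]$ carries no binomial for $Lw$. So $\chi_K$ divides $\bar P$, and $[m,k]$ carries a binomial for $u$. But $R_n=\{t\}$ by \eqref{eq:single}, which contradicts Corollary~\ref{cor:after}.

\emph{Case 2: $m=1$ and $E=\{k\}$.} By \eqref{eq:single}, either $R_n=\{t\}$ or $w_k=t+1$. By Lemma~\ref{lem:pieri}, $P$ divides $\Sch_{w'}$, where $w'=Lw+\mu e_k$ for some $\mu\ge1$. The components of $w'$ are those of $Lw$, except that $H$ is enlarged to $H'$ by $\mu$ columns equal to $\{k\}$. Thus $P$ divides $\chi_{H'}$, and $V(H')=V(H)$.

By $(\mathrm A_r)$, the ratio $\chi_{H'}/\chi_H$ is a quotient of products of binomials. For such a function, the sum of the degrees in the individual variables is twice the total degree. Here these two numbers are $k\mu$ and $\mu$. So $k=2$, and a binomial involving $x_1$ divides $\chi_{H'}$. Hence $[1,2]$ carries a binomial for $w'$. Since $P$ is wide, some row $i>2$ of $H$ shares a column of $H$ with row $2$. As $w'_i<w'_2$, this contradicts Corollary~\ref{cor:after}.

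\emph{Case 3: $m=1$ and $|E|\ge2$.} Let $u=Tw$. The cells of row $n$ beyond $t$ are alone in their columns, so the last row of $u$ is $\{t\}$. Column $t$ lies in a component $K$ of $Lu$, with $V(K)=[2,k]$. By Corollary~\ref{cor:after}, no factor of $\chi_K$ divides $\Sch_u$. So $\chi_K$ is coprime to $\tp_1P$, and its binomials divide $\chi_H$.

By Lemmas~\ref{lem:run} and \ref{lem:before}, $w$ increases on $[1,k]$, and this interval carries a binomial for $Lw$. In particular its gaps are at least $2$, and $R_n=\{t\}$ by \eqref{eq:single}. By Corollary~\ref{cor:after}, the rows between $k$ and $n$ have no cell in a column greater than $w_1$. Thus $V(H)=[1,k]$ and $\tp_1\chi_H=\chi_K$. It follows that $\tp_1P$ is constant. By symmetry, $P$ contains a pure power of each of $x_1,\ldots,x_k$.

Delete initial rows and renumber, so that $w_1<t<w_2$. At least three of the variables of $P$ remain. So $P$ becomes a nonconstant polynomial $\bar P$, divisible by no variable, which divides both $\Sch_w$ and $s=\Sch_{(w_1,\ldots,w_k)}$. Put $s^{(i)}=\Sch_{(w_1,\ldots,w_k)+e_i}$. By \eqref{eq:product},
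\[
\Sch_{Lw}=Qs,\qquad \Sch_{Lw+e_i}=Qs^{(i)}\quad(2\le i\le k),
\]
where $Q$ comes from the rows after $k$ and is coprime to $\bar P$. By Lemma~\ref{lem:pieri}(1), $\bar P$ divides
\[
\sum_{i=2}^ks^{(i)}=(x_1+\dots+x_k)s-s^{(1)}.
\]
So it divides both $s$ and $s^{(1)}$. The first gaps of these two words differ by one. By \eqref{eq:schur} and \eqref{eq:edge}, they have no common binomial factor and no common wide factor. This is a contradiction.
\end{proof}

\begin{Corollary}\label{cor:last}
Assume $(\mathrm A_{n-1})$, and let $V(C)=[1,n]$. Then every wide factor of $\chi_C$ involves $x_n$.
\end{Corollary}
\begin{proof}
A factor free of $x_n$ divides $\tp_n\chi_C=\prod\chi_H$, and each of these components $H$ has a column in $R_n$.
\end{proof}

\subsection{Two special families}
\begin{Proposition}\label{prop:special}
Assume $(\mathrm A_{n-1})$, with $n\ge3$. Then $\Sch_w$ is a monomial times a wide polynomial in each of the following cases:
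\begin{enumerate}
\item $w_1>w_2<w_3<\dots<w_n$, and row $1$ is a target;
\item $w_1<\dots<w_{n-2}<w_n-1$ and $w_n<w_{n-1}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) We use induction on $n$. The case $n=3$ is Proposition~\ref{prop:three}, so let $n\ge4$. There is one component. Its polynomial $\chi$ has no binomial factor, by Lemmas~\ref{lem:run} and \ref{lem:before}.

The words $Bw$ and $Tw$ are increasing. The polynomials $\bt_1\chi$ and $\tp_1\chi$ are divisible by no variable and have different degrees, so these two words have different gaps. Hence the two polynomials have no common wide factor. Therefore every irreducible factor of $\chi$ involves $x_1$.

Let $u$ be $w$ with row $2$ deleted. Setting $x_2=0$ preserves $\deg_1\chi$, and hence the degree in $x_1$ of each factor. The result is not divisible by $x_1$. So we are done if $\Sch_u$ is irreducible up to a monomial. This holds by induction if $w_3<w_1$, and by Proposition~\ref{prop:schur} if $w_3=w_1+1$. If $w_1=w_2+1$, then $\Sch_w\doteq\Sch_{(w_2,w_1,w_3,\ldots)}$, and Proposition~\ref{prop:schur} applies directly. So assume $w_2+1<w_1<w_3-1$.

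By induction $\tp_n\chi$ is irreducible. Write $\chi=fg$ with $f$ irreducible and $\tp_ng$ constant. Then $f$ is symmetric in $x_2,\ldots,x_{n-1}$, and it involves $x_n$ by Corollary~\ref{cor:last}. Let a bar denote setting $x_1=0$. By \eqref{eq:schur}, $\bar\chi$ is squarefree. Since $\bar g$ contains a pure power of $x_n$, the binomial factors of $\bar\chi$ in $x_2,\ldots,x_{n-1}$ all divide $\bar f$.

Choose an irreducible factor $\phi$ of $\bar f$ involving $x_n$. It is either symmetric or a binomial. In both cases some transposition $\sigma=(b\ n)$ with $2\le b<n$ takes $\phi$ to a factor of $\bar f$. As $\bar\chi$ is squarefree, $\sigma f=f$. So $f$ is symmetric in $x_2,\ldots,x_n$, and all binomial factors of $\bar\chi$ divide $\bar f$.

Suppose $g$ is not constant. Then $\bar g$ is the wide factor of $\Sch_{Bw}$. Since it contains a pure power of $x_n$, all gaps of $Bw$ but the last are equal to their common divisor $d=w_3-w_2-1$, and the last gap is $G>d$. By \eqref{eq:edge}, setting $x_1=\dots=x_{n-2}=0$ turns $g$ into a scalar multiple of
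\[
(x_{n-1}^G-x_n^G)/(x_{n-1}^d-x_n^d).
\]
On the other hand, $g|_{x_2=0}$ divides $\Sch_u$. The word $u$ is increasing with last gap $G$, and its gaps have greatest common divisor $d'\le w_3-w_1<d$. The displayed polynomial vanishes when $x_{n-1}/x_n$ is a primitive $G$-th root of unity. So $g|_{x_2=0}$ is divisible by the wide factor of $\Sch_u$. By \eqref{eq:edge}, the displayed polynomial then also vanishes at a primitive $d$-th root of unity, which is false.

(2) The columns with mobile cells are copies of $\{n-1\}$ and of $[a,n]$ for $2\le a\le n-1$, and $[n-1,n]$ occurs. Their duals are copies of $[1,n]\setminus\{2\}$ and of $[a,n]$ for $3\le a\le n$, and $[3,n]$ occurs. These are the columns with mobile cells of a word as in (1) with $w_2<w_1<w_3$. Apply Lemma~\ref{lem:dual}.
\end{proof}

\subsection{Proof of Theorem \ref{th:wide}}
Assume $(\mathrm A_{n-1})$, with $n\ge3$, and let $|V(C)|=n$. Restricting $w$, we may assume that it has length $n$ and $V(C)=[1,n]$. Put $\chi=\chi_C$. By Corollary~\ref{cor:last}, all wide factors of $\chi$ involve $x_n$. Let $[j,n]$ be the last run of $w$. The cases $j=1$ and $j=2$ are Propositions~\ref{prop:schur} and \ref{prop:special}(1). So let $j\ge3$.

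Call a column $t\in R_n$ \emph{high} if $t>w_1,\ldots,w_{j-1}$. Note that if a word increases on its last rows $j,\ldots,n$, then only the component of row $n$ can involve any of $x_j,\ldots,x_n$. This applies to $Bw$ and $Tw$.

\paragraph{Case 1: there is no high column, and every binomial factor of $\Sch_{Tw}$ has $\kappa_j=0$.}
A column $D$ contributes
\[
|D\cap[j,n]|-\max(0,|D|-j+1)
\]
to $\kappa_j(\Sch_w)$. The first cell of every nonempty column precedes row $j$, so $T$ does not change this contribution. Hence $\kappa_j(\tp_1F)=\kappa_j(F)$ for every factor $F$ of $\Sch_w$.

We have $\kappa_j(\chi)>0$ by Proposition~\ref{prop:chi}(3). The only irreducible factor of $\Sch_{Tw}$ with $\kappa_j>0$ is the wide factor $P_K$ of the component $K$ of row $n$. So exactly one irreducible factor $f$ of $\chi$ has $\kappa_j(f)>0$, and $P_K$ divides $\tp_1f$. By Lemma~\ref{lem:cut}, another wide factor $g$ of $\chi$ would involve only $x_j,\ldots,x_n$. Then $g=\tp_1g$ would be a second wide factor of $\chi_K$, contradicting $(\mathrm A_{n-1})$.

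\paragraph{Case 2: there is no high column, and some binomial factor of $\Sch_{Tw}$ has $\kappa_j>0$.}
Put $e=j-1$. Then $[e,j]$ carries a binomial for $Tw$, although $w_e>w_j$. So $e$ is a record of $w$, and there is a column $t\in R_j$ with $t>w_1,\ldots,w_{e-1}$. Since there is no high column, $e$ is not a target. If $j=n$ and $Lw$ is increasing, then Proposition~\ref{prop:special}(2) applies.

Otherwise no binomial factor of $\Sch_{Lw}$ involves $x_e$. For $j<n$ this follows from Corollary~\ref{cor:after}, applied to $[e-1,e]$ and row $j$. For $j=n$ it follows from Lemma~\ref{lem:before}, applied to the last run of $Lw$ and the row preceding it. Thus exactly one irreducible factor of $\tp_n\chi$ involves $x_e$, and it also involves $x_{e-1}$.

As $e$ is not a target, $\deg_e\chi=\deg_e\tp_n\chi$. So exactly one irreducible factor $f$ of $\chi$ involves $x_e$. It involves $x_{e-1}$, and by symmetry it is the only one that does. Another wide factor $g$ of $\chi$ would be free of $x_{e-1}$ and $x_e$. It would therefore be the wide factor of the component $K$ of row $n$ in the word with row $e$ deleted. But column $t$ shows that $e-1\in V(K)$. This contradicts Lemma~\ref{lem:support}.

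\paragraph{Case 3: there is a high column.}
Then $j<n$. By Lemma~\ref{lem:before}, applied with row $j-1$, the run $[j,n]$ carries no binomial for $Bw$. Let $K$ be the component of row $n$ in $Bw$. Apart from variables, $P_K$ is the only irreducible factor of $\Sch_{Bw}$ involving any of $x_j,\ldots,x_n$. Write $\chi=fg$, where $f$ is the irreducible factor for which $P_K$ divides $\bt_1f$. Both $f$ and $g$ are symmetric in $x_j,\ldots,x_n$, and
\begin{equation}\label{eq:codef}
\code_i(f)\ge\#\{\text{mobile cells of $Bw$ in row $i$}\}\qquad(j\le i\le n).
\end{equation}
It suffices to show that $g$ is free of $x_n$. Suppose it is not.

The polynomial $\bt_1g$ depends on $x_j,\ldots,x_n$ only through a monomial, and it has the same leading monomial as $g$. So by symmetry
\begin{equation}\label{eq:codeg}
\code_j(g)=\dots=\code_n(g)>0.
\end{equation}
The same holds for any factor of $g$ which is symmetric in $x_j,\ldots,x_n$ and involves $x_n$. By \eqref{eq:codef} and \eqref{eq:codeg}, some cell of row $n$ is mobile in $w$ and frozen in $Bw$. Its column is $[2,n]$. In particular $w_1<w_2$, and each of $w$ and $Lw$ has a single component.

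Row $j$ begins a run of $Lw$, so the binomial factors of $\tp_n\chi$ have $\code_j=0$. By \eqref{eq:codeg}, the wide factor of $\tp_n\chi$ divides $\tp_ng$. Hence $\tp_nf$ is a product of binomials, and $\code_j(f)=0$. By \eqref{eq:codef}, $2\not\prec j$.

The row that follows the first run of $Lw$ meets the column $[2,n]$. So this run carries no binomial, by Corollary~\ref{cor:after}. Hence $\code_1(f)=\code_2(f)=0$.

Moreover, $f$ is symmetric in $x_1,x_2$. Otherwise its image $f'$ under this transposition divides $g$, and so satisfies \eqref{eq:codeg}. This is impossible, because $\tp_nf'$ is a product of binomials.

Thus $f$ divided by its leading term is invariant under the transposition $(1\ 2)$, and $g$ divided by its leading term is invariant under $(j\ n)$. It follows that the additive function
\[
\ell_{1n}-\ell_{2n}-\ell_{1j}+\ell_{2j}
\]
vanishes on $f$ and on $g$, and hence on $\Sch_w$. However, the column $[2,n]$ gives $1\prec j$ and $1\prec n$, the high column gives $2\prec n$, and $2\not\prec j$. By Lemma~\ref{lem:log}, the value on $\Sch_w$ is $1-1-1+0=-1$. This contradiction proves $(\mathrm A_n)$, and with it Theorem~\ref{th:wide}. \qed

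\appendix
\section{A family in three variables}
We prove Proposition~\ref{prop:three}. Put $\alpha=w_1-w_2-1\ge0$ and $\beta=w_3-w_1-1\ge1$. All mobile cells lie in row $3$, and
\[
\Sch_w\doteq\sum_{i=0}^{\beta}x_1^i\,h_{\alpha+\beta-i}(x_2,x_3).
\]
For $\alpha=0$ this is $h_\beta(x_1,x_2,x_3)$, which is irreducible by Proposition~\ref{prop:schur}. Let $\alpha\ge1$. At $x_1=1$ the polynomial becomes
\[
\frac{F(x_2)-F(x_3)}{x_2-x_3},\qquad F(z)=z^{\alpha+1}(1+z+\dots+z^\beta).
\]
It is irreducible if and only if the Galois group of $F(z)-y$ over $\mathbb C(y)$ is doubly transitive.

Suppose $F=F_1\circ F_2$, with both degrees at least $2$. Then the roots of $F$, counted with multiplicity, split into $\deg F_1$ fibres of $F_2$, all with the same sum. This sum is an algebraic integer and equals $-1/\deg F_1$, which is impossible. So $F$ is indecomposable, and the group is primitive by L\"uroth's theorem.

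The monodromy around $y=0$ is a cycle of length $\alpha+1\ge2$ with $\beta\ge1$ fixed points. By Jordan's theorem \cite[Theorem 13.1]{Wie}, a primitive group containing such a cycle is doubly transitive. \qed

\section{Two instances of the Pieri rule}
We prove Lemma~\ref{lem:pieri}. The Pieri rule \cite{LS,Sot} states that $h_\mu(x_1,\ldots,x_n)\Sch_\pi$ is the sum of the $\Sch_{\pi'}$ over the distinct permutations
\[
\pi'=\pi\,(a_1\,b_1)\cdots(a_\mu\,b_\mu)
\]
such that $a_i\le n<b_i$, the $b_i$ are distinct, and each transposition raises the length by one. An exchange that raises the length does so by one exactly when no position between the two holds an intermediate value. Take $\pi=Lw$, so that $\pi_n=t$.

(1) Here $\mu=1$. The rows with entries below $t$ are blocked by position $n$. Row $n$ can be exchanged only with $n+1$, which gives $w$. A row $i\in E$ can be exchanged only with the position of $w_i+1$, which gives $Lw+e_i$.

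(2) From position $n$ on, the entries of $\pi$ are $t,t+2,t+3,\ldots$. The first transposition is $(n\ \,n+1)$ or $(k\ \,n+1)$. After the former, row $k$ is blocked by position $n$, and the rows with entries below $t$ are blocked by position $n+1$. After the latter, row $n$ is blocked by position $n+1$, and the rows with entries below $t$ are blocked by position $n$. So the same row is exchanged with $n+1,\ldots,n+\mu$ in turn. The two results are $w$ and $Lw+\mu e_k$. \qed

\end{document}
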